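\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{\sc Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oinf}{\mathcal{O}^{\mathrm{inf}}}
\newcommand{\odec}{\mathcal{O}^{\mathrm{dec}}}
\newcommand{\bexp}{\mathcal{B}^{\exp}_{\overline{M}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
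\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Laplace hyperfunctions and differential equations with support in a convex cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Laplace transformation to Laplace hyperfunctions supported by an arbitrary closed convex cone, which may contain lines. With it we determine all operators with constant coefficients that have a hyperfunction fundamental solution supported by a given convex cone. We also determine all systems with constant coefficients whose hyperfunction solutions extend across a given, possibly characteristic, hyperplane.
\end{abstract}

\section{Introduction}

H.~Komatsu \cite{Ko} created Laplace hyperfunctions in one variable to make Heaviside's operational calculus available for data of arbitrary growth. N.~Honda and K.~Umeta (\cite{HU1}, \cite{HU2}) turned them into a sheaf $\bexp$ on the radial compactification $\overline M$ of $M=\R^n$. Later they constructed the Laplace transformation for supports properly contained in a half space, and applied it to equations with constant coefficients (\cite{U}, \cite{HU3}). A support containing a line, for instance the half space of a Cauchy problem, is outside the range of that transformation.

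The task of an operational calculus is to solve $P(D)u=f$, where $D=-i\partial$, with $u$ and $f$ supported by a prescribed closed convex cone $G$. In suitable coordinates $x=(x',x'')$ we have
\begin{equation}\label{G}
G=\R^d\times K,
\end{equation}
where the closed convex cone $K\subset\R^{n-d}$ contains no line. The case $d=0$ is the theory of hyperbolic equations. It is due to L.~G\aa rding \cite{Ga} for distributions (see \cite{LP} for systems), and to T.~Kawai \cite{Ka} and J.-M.~Bony and P.~Schapira \cite{BoS} for hyperfunctions. For a half space, L.~H\"ormander \cite{H1} characterized the operators having a distribution fundamental solution supported by $G$. For general $G$, A.~Enqvist \cite{E1} found necessary conditions and sufficient conditions, and he settled the temperate case in \cite{E2}. For overdetermined systems, the criteria of C.~Boiti and M.~Nacinovich \cite{BN} in spaces of smooth functions are Phragm\'en--Lindel\"of estimates on the associated varieties.

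\medskip

In this paper we solve the problem, both for hyperfunctions and for Laplace hyperfunctions, for one operator and an arbitrary cone, and for an arbitrary system and a half space. Set
\begin{equation}\label{W}
W:=\{w\in\C^{n-d};\ \im\langle x'',w\rangle<0\text{ for all }x''\in K\setminus\{0\}\},\qquad Z:=\R^d\times W.
\end{equation}
Let $P\neq0$ be a polynomial with principal part $P_m$. Theorem \ref{mainA} says that \emph{$P(D)$ has a hyperfunction fundamental solution supported by $G$ if and only if}
\begin{enumerate}
\item[(H)] \emph{for every $\xi\in\R^d$, the polynomial $P_m(\xi,\cdot)$ either has no zero in $W$ or vanishes identically.}
\end{enumerate}
In that case $P(D)$ is surjective on the hyperfunctions supported by $G$ and on the Laplace hyperfunctions supported by $\overline G$. The condition itself comes from Enqvist's work, where it is imposed on the full symbol to obtain a temperate fundamental solution. What we prove is that it suffices whatever the lower order terms are, and that it remains necessary for hyperfunctions. To our knowledge this is new even for a characteristic half space.

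Now let $G=\{x_n\ge0\}$, so that $Z=\R^{n-1}\times\{\im\zeta_n<0\}$. For a complex algebraic cone $V\subset\C^n$ consider the condition
\begin{enumerate}
\item[(E)] \emph{at every point $\zeta\in V\cap Z$, each irreducible branch of the analytic germ $(V,\zeta)$ contains the germ of the line $\zeta+\C(0,\dots,0,1)$.}
\end{enumerate}
Theorem \ref{mainB} says that \emph{all hyperfunction solutions of a system on $\{x_n<0\}$ extend to solutions on $\R^n$ if and only if the characteristic variety of each associated prime of the system satisfies} (E). The same condition characterizes the solvability of the inhomogeneous system with support in $G$. Along the way we obtain the Ehrenpreis--Malgrange--Palamodov existence theorem for Laplace hyperfunctions (Corollary \ref{EMP}). We make no claim about distribution solutions, and for overdetermined systems on a general cone we prove only Theorem \ref{injdim}.

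The usual approach is a Fourier transformation in $x'$, followed by the solution of a hyperbolic equation in $x''$. It fails here, since under (H) the operator $P(\zeta',D'')$ may be elliptic for every $\zeta'$ (Example \ref{egA}). Our method is cohomological. We identify the Laplace hyperfunctions supported by $\overline G$ with the $d$-th local cohomology along $Z$ of a sheaf of holomorphic functions at infinity; compare the tempered theory of M.~Kashiwara and P.~Schapira \cite{KS}. A system then becomes a complex of sheaves that is exact off its characteristic variety $V$. Solvability follows if the strata of $V\cap Z$ can be cut out of $V$ by removing sufficiently few pseudo-convex cones. For a hypersurface we find these cones by Hurwitz's theorem. In higher codimension we use the Hartshorne--Lichtenbaum theorem, Grothendieck's connectedness theorem and Siu's Stein neighborhoods.

\medskip

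The paper is divided in the following way. Section 2 introduces the sheaves on the dual space and proves that they are acyclic on suitable pseudo-convex cones. Section 3 contains the Paley--Wiener type theorem for an arbitrary convex cone. The geometric vanishing theorems, which give sufficiency, are proved in Section 4, and the necessity of (H) and (E) is proved in Section 5. The main theorems are assembled in the last section.

\section{A vanishing theorem on pseudo-convex cones}

In this section we prepare the sheaves in which the Laplace transformation takes its values.

Let $E^*$ be the space $\C^n_\zeta$ with the \emph{conic topology}, whose open sets are the usual open sets stable under $\R_+$. The only open set containing $0$ is $E^*$. All sheaves on $E^*$ and their cohomology groups refer to this topology. Otherwise, words such as ``near'' refer to the usual one. We set $R:=\C[\zeta_1,\dots,\zeta_n]$.

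Let $U\not\ni0$ be an open cone. We write $\Delta\Subset U$ if $\Delta\subset U$ is the cone over a compact subset of the unit sphere. A \emph{function at infinity of $U$} is a function defined on an open set which, for each $\Delta\Subset U$, contains all sufficiently large points of $\Delta$. Two such functions are identified when they agree on an open set of this kind.

\begin{definition}
For $U\not\ni0$, let $\oinf(U)$ $($resp.\ $\odec(U))$ consist of the holomorphic functions $f$ at infinity of $U$ such that
\[
f(\zeta)=O(e^{\epsilon|\zeta|})\qquad(\zeta\in\Delta,\ |\zeta|\to\infty)
\]
for every $\Delta\Subset U$ and every $\epsilon>0$ $($resp.\ every $\epsilon\in\R)$. Let $\oinf(E^*)$ consist of the entire functions which are $O(e^{\epsilon|\zeta|})$ for every $\epsilon>0$, and set $\odec(E^*):=0$.
\end{definition}

These are sheaves of $R$-modules on $E^*$. Outside the origin, $\oinf$ is the sheaf of holomorphic functions of infra-exponential type of \cite{HU3}.

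\begin{definition}
An open cone is admissible if it is $E^*$, or if it is pseudo-convex and some non-constant homogeneous polynomial has no zero on it.
\end{definition}

An admissible cone may be empty or disconnected. Finite intersections of admissible cones are admissible. So are $\{f\ne0\}$ for a homogeneous polynomial $f$, and $\{\im\ell\neq0\}$ for a linear form $\ell$.

\begin{theorem}\label{van}
Let $U$ be admissible. Then $\HH^q(U,\oinf)=0$ for $q\ge1$. If $U\subset\{\re\tau>0\}$ for some linear form $\tau$, then also $\HH^q(U,\odec)=0$ for $q\ge1$.
\end{theorem}

\begin{proof}
The functor $\Gamma(E^*,\cdot)$ is the stalk at $0$, hence exact. So we may assume that a non-constant homogeneous polynomial $p$ has no zero on $U$. Below, $\epsilon$ ranges over the positive numbers for $\oinf$ and over all real numbers for $\odec$.

Consider the $(0,q)$-forms $f$ at infinity for which $(|f|^2+|\bar\partial f|^2)e^{-\epsilon|\zeta|}$ is integrable over the large points of $\Delta$, for all $\Delta$ and all $\epsilon$. They form a fine sheaf on the manifold $U/\R_+$. For $q=0$ the kernel of $\bar\partial$ is $\oinf$ (resp.\ $\odec$), by the mean value inequality. It is enough to solve $\bar\partial u=f$ in this class on $U$ when $q\ge1$ and $\bar\partial f=0$. Indeed, the same statement for small convex cones shows that we have a fine resolution.

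The function $\rho(\zeta):=\log|\zeta|-\log\dist(\zeta,\partial U)\ge0$ is continuous, plurisubharmonic and homogeneous of degree $0$, and $\Delta_j:=\{\rho\le j\}\Subset U$. Put $\epsilon_j:=1/j$ (resp.\ $-j$). Choose $r_j$ so large that $f$ is defined and closed near $\Delta_j\cap\{|\zeta|\ge r_j\}$, and that the integral of $|f|^2e^{-\epsilon_j|\zeta|}$ over this set is at most $2^{-j}$. Take a convex increasing function $\chi$ with $\chi(j-1)\ge\sup_{|\zeta|\le r_j}\log|p|$ for all $j\ge1$, and set
\[
U':=\{\zeta\in U;\ \chi(\rho(\zeta))<\log|p(\zeta)|\}.
\]
This set is pseudo-convex and contains the large points of every $\Delta\Subset U$. Since $|\zeta|>r_j$ on $U'\cap\{j-1\le\rho\le j\}$, we have
\[
\int_{U'}|f|^2e^{-\epsilon|\zeta|}<\infty\qquad\text{for all }\epsilon.
\]
We shall find a plurisubharmonic function $\varphi$ on $U'$ with $\int_{U'}|f|^2e^{-\varphi}<\infty$, such that $\varphi/|\zeta|\to0$ (resp.\ $-\infty$) at infinity on each $\Delta\Subset U$. By \cite[Theorem 4.4.2]{H2} there is then a solution of $\bar\partial u=f$ on $U'$ with $\int_{U'}|u|^2e^{-\varphi}(1+|\zeta|^2)^{-2}<\infty$, and this $u$ is in the required class.

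For $\oinf$, choose $1\le a_1<a_2<\cdots\to\infty$ such that the integral of $|f|^2e^{-|\zeta|/j}$ over $U'\cap\{|\zeta|\ge a_j\}$ is at most $2^{-j}$. Let $\kappa\ge0$ be the least increasing function with $\kappa(t)\ge t/j$ on $[a_j,a_{j+1})$ for all $j$. Then $\kappa(t)=o(t)$. The function
\[
\varphi(\zeta):=\int_0^{3|\zeta|}\kappa(t)\,\frac{dt}{t}
\]
is convex and increasing in $\log|\zeta|$, is at least $\kappa(|\zeta|)$, and is $o(|\zeta|)$, as required.

For $\odec$, we may assume $|\tau(\zeta)|\le|\zeta|$. Choose $a_j>0$ with $a_{j+1}\ge2a_j$ such that the integral of $|f|^2e^{(j+4)|\zeta|}$ over $U'\cap\{|\zeta|\ge a_j\}$ is at most $2^{-j}$. Let $\nu(t)$ be the number of $a_j\le t$. The function $\psi(\tau):=\sum_j\tau^2/(\tau+a_j)$ is holomorphic for $\re\tau>0$, and
\[
|\psi(\tau)-\nu(|\tau|)\tau|\le\sum_{a_j\le|\tau|}a_j+\sum_{a_j>|\tau|}\frac{|\tau|^2}{a_j}\le4|\tau|.
\]
Hence $\varphi:=-\re\psi(\tau(\zeta))$ has the required properties.
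\end{proof}

\section{A Paley--Wiener type theorem for convex cones}

This section extends the Laplace transformation from cones without lines to all convex cones.

Recall from \cite{HU2} that $\overline M=M\sqcup\partial M$ is the closure of $M$ in the radial compactification $\mathbb{D}$ of $\C^n$, on which we have the sheaf $\cO^{\exp}$ of holomorphic functions of exponential type. By \cite[Theorem 3.12]{HU2}, $\mathbf{R}\Gamma_{\overline M}(\cO^{\exp})$ is concentrated in degree $n$. Once $M$ is oriented, its $n$-th cohomology sheaf is $\bexp$, whose restriction to $M$ is the flabby sheaf $\mathcal B$ of hyperfunctions. For a closed set $A\subset M$, let $\overline A$ be its closure in $\overline M$ and $A_\infty:=\overline A\cap\partial M$. We set
\[
B^{\exp}(A):=\Gamma_{\overline A}(\overline M,\bexp),\quad
B^{\infty}(A):=\Gamma_{A_\infty}(\overline M,\bexp),\quad
B(A):=\Gamma_A(M,\mathcal B).
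\]
These are $R$-modules, with $\zeta_j$ acting as $D_j$. For a closed convex cone $C$ without lines, put
\[
T(C):=\{\zeta\in\C^n;\ \im\langle x,\zeta\rangle<0\text{ for all }x\in C\setminus\{0\}\}.
\]
We write $\hat u(\zeta)$ for the Laplace transform of $u$ evaluated at $i\zeta$, formally $\int e^{-i\langle x,\zeta\rangle}u(x)\,dx$.

\begin{theorem}[{\cite[Sections 6--8]{HU3}; see also \cite{U}}]\label{HU}
Let $C$ be a closed convex cone without lines and let $a\in M$. Then $u\mapsto\hat u$ is an isomorphism of $R$-modules
\[
B^{\exp}(a+C)\simeq e^{-i\langle a,\zeta\rangle}\,\oinf(T(C)).
\]
Inclusions of supports correspond to restrictions of holomorphic functions.
\end{theorem}

For $C=\{0\}$ this is the classical description of hyperfunctions supported by a point. If $a\in C\setminus\{0\}$, then $\bigcap_{t>0}\overline{ta+C}=C_\infty$, and $\im\langle a,\zeta\rangle\le-c_\Delta|\zeta|$ with $c_\Delta>0$ on each $\Delta\Subset T(C)$. Applying the theorem to $ta+C$ for all $t>0$, we get
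\begin{equation}\label{dec}
B^\infty(C)\simeq\odec(T(C)).
\end{equation}

\begin{lemma}\label{MV}
Let $A$ be a convex polyhedral cone. Then $B^{\exp}(A)\to B(A)$ is surjective. Moreover, put $A^\pm:=A\cap\{\pm x_j\ge0\}$ and $A^0:=A^+\cap A^-$. For $F=B^{\exp}$ and for $F=B^\infty$, the diagonal and difference maps give an exact sequence
\begin{equation}\label{eqMV}
0\to F(A^0)\to F(A^+)\oplus F(A^-)\to F(A)\to0.
\end{equation}
\end{lemma}

\begin{proof}
Call a subset of $\partial M$ a product if, in suitable linear coordinates, the map $(x_1,x_2/x_1,\dots,x_n/x_1)$ sends it onto $\{+\infty\}\times L_1\times\dots\times L_{n-1}$ with compact sets $L_j\subset\R$. By \cite[Proposition 5.4]{HU2}, a finite union $L$ of products satisfies $\HH^{n+1}_L(\mathbb D,\cO^{\exp})=0$, that is, $\HH^1_L(\overline M,\bexp)=0$.

The cone $A$ is a finite union of simplicial cones. A simplicial cone $\R_{\ge0}^k\times\{0\}$ splits into $k$ cones according to which coordinate is the largest, and the trace at infinity of each of these is a product. Hence $\HH^1_{A_\infty}(\overline M,\bexp)=0$, which gives the surjectivity. Since $\mathcal B$ is flabby, we also get $\HH^1_{\overline A}(\overline M,\bexp)=0$. The same holds for $A^0$, so \eqref{eqMV} follows from the Mayer--Vietoris sequence for supports.
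\end{proof}

From now on $G$, $W$ and $Z$ are as in \eqref{G} and \eqref{W}, with $0\le d\le n$, and
\[
U:=\C^d\times W.
\]
The cone $U$ is admissible and $Z$ is closed in it. If $K\ne\{0\}$, then $U$ lies in an open half space. If $K=\{0\}$, then $U=E^*$. For a locally closed set $A\subset E^*$ we abbreviate $\HH^j_A(E^*,\cdot)$ to $\HH^j_A(\cdot)$.

\begin{theorem}\label{PW}
We have $\HH^j_Z(\oinf)=0$ for $j\ne d$, and an isomorphism of $R$-modules
\[
B^{\exp}(G)\simeq\HH^d_Z(\oinf).
\]
If $K\neq\{0\}$, the same holds with $B^\infty$ and $\odec$ in place of $B^{\exp}$ and $\oinf$. In all cases the following sequence is exact:
\begin{equation}\label{ses}
0\to B^\infty(G)\to B^{\exp}(G)\to B(G)\to0.
\end{equation}
\end{theorem}

\begin{proof}
Let $(F,\cO)$ be one of the two pairs. The cones $U_j:=U\cap\{\im\zeta_j\ne0\}$, $1\le j\le d$, cover $U\setminus Z$. By Theorem \ref{van}, the groups $\HH^j_Z(\cO)$ are computed by the relative \v Cech complex
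\begin{equation}\label{cech}
\cO(U)\to\bigoplus_j\cO(U_j)\to\dots\to\cO(U_1\cap\dots\cap U_d).
\end{equation}
In particular they vanish for $j>d$.

Assume first that $K$ is polyhedral. For $\sigma\in\{1,0,-1\}^d$ put
\[
C_\sigma:=\R_{\ge0}\sigma_1\times\dots\times\R_{\ge0}\sigma_d\times K.
\]
The cones $T(C_\sigma)$ are exactly the connected components of the sets occurring in \eqref{cech}. By Theorem \ref{HU} and \eqref{dec}, the complex \eqref{cech} is therefore the total complex of the $d$-fold complex $\bigoplus_\sigma F(C_\sigma)$, whose differential in the $j$-th direction is the diagonal map of \eqref{eqMV}. Taking cohomology in one direction after another, we obtain $F(G)$ in degree $d$ and zero elsewhere. The exactness of \eqref{ses} is contained in Lemma \ref{MV}.

In general, choose a dense sequence in the interior of the dual cone of $K$, and let $K_\nu$ be the cone on which its first $\nu$ members are non-negative. For large $\nu$ these are polyhedral cones without lines. They decrease to $K$, and the corresponding cones $W_\nu$ increase to $W$. Put $G_\nu:=\R^d\times K_\nu$ and $Z_\nu:=\R^d\times W_\nu$. We have Milnor's exact sequences
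\[
0\to\varprojlim\nolimits^1\HH^{j-1}_{Z_\nu}(\cO)\to\HH^j_Z(\cO)\to\varprojlim\HH^j_{Z_\nu}(\cO)\to0,
\]
in which the transition maps in degree $d$ are the inclusions $F(G_{\nu+1})\subset F(G_\nu)$. They give $\HH^j_Z(\cO)=0$ for $j<d$, and $\HH^d_Z(\cO)\simeq\bigcap_\nu F(G_\nu)=F(G)$. For $j=d+1$ they give $\varprojlim^1B^\infty(G_\nu)=0$. Hence \eqref{ses} follows by passing to the limit in the same sequence for $G_\nu$.
\end{proof}

\section{Vanishing of local cohomology groups on a characteristic variety}

Here we prove the vanishing theorems on which the existence of solutions rests. Throughout the section $(F,\cO)$ is $(B^{\exp},\oinf)$ or, when $K\ne\{0\}$, possibly $(B^\infty,\odec)$. We write $\zeta=(\zeta',w)$ with $\zeta'\in\C^d$.

\subsection{A covering criterion}

For a proper ideal $\fa\subset R$, the \emph{characteristic variety} $\Char(\fa)$ is the set of common zeros of the principal parts of the elements of $\fa$. It is an algebraic cone containing $0$.

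If $\fp$ is prime, then $\Char(\fp)$ is the section by $\{t=0\}$ of the irreducible cone in $\C^n_\zeta\times\C_t$ defined by the homogenization of $\fp$. Hence it has pure dimension $\dim R/\fp$. Since $t$ is an open map on that cone, each point of $\Char(\fp)$ is a limit of points $\zeta/\lambda$, where $\zeta$ is a zero of $\fp$ and $\lambda\to+\infty$ is real.

\begin{definition}
Let $V\subset\C^n$ be an algebraic cone. We write $\cd(V)\le q$ if $\HH^j_Z(\cK)=0$ for all $j>q$ and all bounded complexes $\cK$ which are exact outside $V$, are placed in degrees $\le0$, and consist of finite direct sums of copies of $\cO$.
\end{definition}

\begin{lemma}\label{tor}
If $\cd(\Char(\fa))\le q$, then $\Tor^R_l(R/\fa,F(G))=0$ whenever $d-l>q$.
\end{lemma}

\begin{proof}
Let $L$ be a finite free resolution of $R/\fa$, and put $\cK:=L\otimes_R\cO$. If $\zeta\notin\Char(\fa)$, some $a\in\fa$ has a principal part which does not vanish at $\zeta$. Multiplication by $a$ on $\cK_\zeta$ is both bijective and homotopic to zero, so $\cK_\zeta$ is exact. By Theorem \ref{PW}, $\HH^{d-l}_Z(\cK)$ is the $l$-th homology group of $L\otimes_RF(G)$.
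\end{proof}

By a \emph{test cone} we mean an irreducible algebraic cone $X\subset\C^d$ in which the real points are Zariski dense. Given $X$, a property holds \emph{for generic $\xi$} if it holds for all real points $\xi\in X$ outside a proper algebraic subset of $X$. For $X=\{0\}$ this means that it holds at $\xi=0$.

\begin{proposition}\label{crit}
Let $V$ be an algebraic cone and $q\ge-1$. Assume that every test cone $X$, of dimension $r$ say, satisfies one of the following conditions.
\begin{enumerate}
\item[{\rm(a)}] For generic $\xi$, the set $\{\xi\}\times W$ does not meet $V$.
\item[{\rm(b)}] We have $r\le q$, and there are admissible cones $U_0,\dots,U_{q-r}\subset U$ with the following property. For generic $\xi$, the set $\{\xi\}\times W$ lies in $U_0$, and near this set
\[
V\setminus(U_1\cup\dots\cup U_{q-r})=V\cap(X\times W).
\]
\end{enumerate}
Then $\cd(V)\le q$.
\end{proposition}

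\begin{proof}
Fix $\cK$ as in the definition. We show by Noetherian induction that $\HH^j_{Y\times W}(\cK)=0$ for $j>q$ and for every set $Y\subset\R^d$ defined by homogeneous polynomial equations. The case $Y=\R^d$ is the assertion, and the case $Y=\emptyset$ is trivial.

Let $X$ be an irreducible component of the complex Zariski closure of $Y\ne\emptyset$. It is a test cone, and it is stable under conjugation. Choose $\ell_1,\dots,\ell_r$ among $\zeta_1,\dots,\zeta_d$ which are local coordinates on $X$ outside a proper algebraic subcone. The real points at which the property in (a) or (b) fails form a set stable under $\R_+$, so they too lie in a proper algebraic subcone. (These subcones may be empty.) Take a real homogeneous polynomial $h(\zeta')$ which vanishes on these subcones and on the other components, but not on all of $X$. Put $S:=Y\setminus\{h=0\}$.

By the induction hypothesis for $Y\cap\{h=0\}$ and the long exact sequence, it suffices to show $\HH^j_{S\times W}(\cK)=0$ for $j>q$. As $\cK$ is exact outside $V$, we may replace $S\times W$ by $A_0:=V\cap(S\times W)$. In case (a) this set is empty.

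In case (b), put
\[
A:=\bigl(U_0\cap\{h\ne0\}\bigr)\setminus\Bigl(\bigcup_{j=1}^{q-r}U_j\ \cup\ \bigcup_{j=1}^r\{\im\ell_j\ne0\}\Bigr).
\]
This is an admissible cone from which $q$ admissible cones have been removed. By Theorem \ref{van}, $\mathbf R\Gamma_A(E^*,\cK)$ is computed by a relative \v Cech complex placed in degrees $\le q$. Hence $\HH^j_{A\cap V}(\cK)=\HH^j_A(\cK)=0$ for $j>q$.

The set $A_0=A\cap V\cap(Y\times W)$ is closed in $A\cap V$. It is also open there. Indeed, by (b), a point $(\zeta',w)\in A\cap V$ near a point of $A_0$ has $\zeta'\in X$. Then $\zeta'$ and $\overline{\zeta'}$ are points of $X$ with the same local coordinates $\ell_j$, so $\zeta'$ is real. Since both sets are cones, $A_0$ is open and closed in $A\cap V$ for the conic topology as well. Thus $\HH^j_{A_0}(\cK)$ is a direct summand of $\HH^j_{A\cap V}(\cK)$.
\end{proof}

\begin{corollary}\label{dim}
For every algebraic cone $V$ we have $\cd(V)\le\dim V$.
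\end{corollary}

\begin{proof}
Put $k:=\dim V$, and let $V'$ be the Zariski closure of the projection of $V$ to $\C^d$. If $X\not\subset V'$, then (a) holds. Otherwise $r\le\dim V'\le k$. Choose successively homogeneous polynomials $f_1,\dots,f_{k-r}$ in $\zeta'$ which vanish on $X$, such that $f_j$ does not vanish identically on any component of $V'\cap\{f_1=\dots=f_{j-1}=0\}$ that is not contained in $X$. Their common zeros in $V'$ form a set of dimension $r$, which coincides with $X$ near generic $\xi$. So (b) holds with $U_0=U$ and $U_j=U\cap\{f_j\ne0\}$.
\end{proof}

In the next two subsections we improve this bound by one, under (H) and under (E).

\subsection{A vanishing theorem for a hypersurface}

\begin{theorem}\label{hyp}
If a homogeneous polynomial $P_m$ of degree $m\ge1$ satisfies {\rm(H)}, then $V:=\{P_m=0\}$ satisfies $\cd(V)\le d-1$.
\end{theorem}

\begin{proof}
Let $X$ be a test cone of dimension $r$. If $P_m$ does not vanish identically on $X\times\C^{n-d}$, then (a) holds by (H). Assume that it does.

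Choose $\theta\in\R^d$ with $P_m(\theta,\cdot)\not\equiv0$. Then $\theta\notin X$, so the projection $p:\C^d\to\C^d/\C\theta$ is finite on $X$. Thus $p(X)$ is an irreducible algebraic cone of dimension $r\le d-1$. For generic $\xi$, the map $p:X\to p(X)$ is a local isomorphism of manifolds at $\xi$. Take $d-1-r$ homogeneous polynomials vanishing on $p(X)$ whose differentials are generically independent on $p(X)$, and let $f_1,\dots,f_{d-1-r}$ be their pull-backs by $p$. Near generic $\xi$, the common zeros of the $f_j$ are exactly the points $\zeta'+s\theta$, with $\zeta'\in X$ near $\xi$ and $s\in\C$ small.

The function $P_m(\zeta'+s\theta,w)$ does not vanish identically on $X\times\C\times\C^{n-d}$, as we see by taking $\zeta'=0$ and $s=1$. Hence on this set
\[
P_m(\zeta'+s\theta,w)=s^\mu\,b(\zeta',s,w),
\]
where $\mu\ge1$ and $b$ is a polynomial with $b(\xi,0,\cdot)\not\equiv0$ for generic $\xi$. Fix such a $\xi$. For small real $s\ne0$ we have $b(\xi,s,\cdot)\not\equiv0$, so by (H) this polynomial has no zero in $W$. By Hurwitz's theorem, $b(\xi,0,\cdot)$ has no zero in $W$ either.

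Therefore, near $\{\xi\}\times W$, the common zeros of the $f_j$ in $V$ are given by $s=0$, that is, they form $X\times W$. This is (b) with $U_0=U$ and $U_j=U\cap\{f_j\ne0\}$.
\end{proof}

\subsection{A vanishing theorem for the half space}

In higher codimension one of the cones $U_j$ will come from a Stein neighborhood. We use the following known results.
\begin{enumerate}
\item[(i)] (Hartshorne--Lichtenbaum, \cite[Chapter 8]{BS}.) Let $\Lambda$ be a Noetherian local ring of dimension $2$ and $I$ a proper ideal. If no two-dimensional component of $\Spec\widehat\Lambda$ meets the zero set of $I$ only at the closed point, then $\HH^2_I(\Lambda)=0$.
\item[(ii)] (Grothendieck, \cite[Chapter 19]{BS}.) The quotient of a complete Noetherian local domain of dimension $s\ge2$ by $s-2$ non-units has a connected punctured spectrum.
\item[(iii)] (Bertini, \cite[Section 3.4]{FOV}.) On a normal complex variety, a general member of a linear system without base points is normal.
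\item[(iv)] (Serre and Chevalley, \cite[II, 5.2.1 and 6.7.1]{EGA}.) A separated Noetherian scheme is affine if all its quasi-coherent sheaves are acyclic, or if it is the image of an affine scheme under a finite surjective morphism.
\item[(v)] (Siu, \cite{Siu}.) A closed Stein subvariety of a complex manifold has a Stein open neighborhood.
\end{enumerate}

\begin{theorem}\label{half}
Let $G=\{x_n\ge0\}$. If an algebraic cone $V$ of pure dimension $k$ satisfies {\rm(E)}, then $\cd(V)\le k-1$.
\end{theorem}

\begin{proof}
Let $X\subset\C^{n-1}$ be a test cone of dimension $r$, and put $A:=X\times\C$. An irreducible component of $V$ which does not contain $A$ does not contain the line $\{\xi\}\times\C$ for generic $\xi$. By (E) it then does not meet $\{\xi\}\times W$. This proves (a) if $A\not\subset V$. It also proves (b), with $U_0=U$ and no other cone, if $A\subset V$ and $k=r+1$. From now on, $A\subset V$ and $k\ge r+2$.

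\emph{Step 1. The use of {\rm(E)}.} Let $\nu:\widetilde V\to V$ be the normalization and $\widetilde A:=\nu^{-1}(A)$. Let $J\subset A$ be the union of the images of those irreducible components of $\widetilde A$ which have dimension $\le r$.

For generic $\xi$, such a component has only finitely many points over $\xi$, and none of them lies on another component of $\widetilde A$. Each of these points is therefore isolated in $\nu^{-1}(\{\xi\}\times\C)$. So the branch of $V$ which it represents does not contain the line $\{\xi\}\times\C$. By (E),
\begin{equation}\label{J}
J\cap(\{\xi\}\times W)=\emptyset\qquad\text{for generic }\xi.
\end{equation}

\emph{Step 2. A section on which the complement of $A$ is affine.} Let $f_1,\dots,f_{k-r-2}$ be general forms of the same large degree vanishing on $A$. Let $Y\subset V$ and $\widetilde Y\subset\widetilde V$ be the subschemes which they define. The base locus of the linear system is $A$, so by (iii) the scheme $\widetilde Y\setminus\widetilde A$ is normal, of pure dimension $r+2$. Every component of $Y$ or $\widetilde Y$ has dimension at least $r+2>\dim A$. Hence both have pure dimension $r+2$.

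Let $\Theta$ be the set of points of $Y$ which have no affine Zariski neighborhood $O$ such that $O\setminus A$ is affine. It is Zariski closed, stable under $\C^\times$, and contained in $A$. We claim that every component of $\Theta$ of dimension $\ge r$ lies in $J$.

Let $\beta\notin J$ be the generic point of an irreducible subvariety of $A$ of dimension $r$ or $r+1$. We must show $\beta\notin\Theta$. By \cite[IV, 8.10.5]{EGA}, it suffices to prove that $\Spec\cO_{Y,\beta}\setminus A$ is affine. By (iv) we may replace $\cO_{Y,\beta}$ by the semi-local ring of $\widetilde Y$ over $\beta$. It is then enough to show that $\HH^j_I$ vanishes on all modules over this ring for $j\ge2$, where $I$ is the ideal of $\widetilde A$.

The ring has dimension $\le2$, so $\HH^j_I=0$ for $j>2$ and $\HH^2_I$ is right exact. We are thus reduced to proving $\HH^2_I(\Lambda)=0$ for $\Lambda:=\cO_{\widetilde Y,\tilde\beta}$, where $\tilde\beta$ is any point over $\beta$. If $\beta$ is the generic point of $A$, then $\dim\Lambda=1$ and this is clear. Otherwise $\dim\Lambda=2$, and $\Spec\widehat\Lambda$ has the following three properties.
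\begin{itemize}
\item Its punctured spectrum is connected. Indeed, the completion of the normal ring $\cO_{\widetilde V,\tilde\beta}$ is a domain of dimension $k-r$, and $\widehat\Lambda$ is its quotient by $k-r-2$ elements. So (ii) applies.
\item It is normal outside the zero set of $I$, because $\Spec\Lambda$ is so and $\Lambda$ is excellent (\cite[IV, 7.8.3]{EGA}). Hence distinct components meet only inside that zero set.
\item The zero set of $I$ is larger than the closed point. Indeed, since $\beta\notin J$, the point $\tilde\beta$ lies on a component of $\widetilde A$ of dimension $r+1$.
\end{itemize}
By the last two properties, a component meeting the zero set of $I$ only at the closed point would give a non-empty, proper, open and closed subset of the punctured spectrum. This is excluded by the first property. So (i) gives $\HH^2_I(\Lambda)=0$, and the claim is proved.

The components of $\Theta$ of dimension $<r$ do not dominate $X$. Therefore $\Theta\neq A$, and by \eqref{J} the set $\Theta$ does not meet $\{\xi\}\times W$ for generic $\xi$.

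\emph{Step 3. The cones.} The ideal of $\Theta$ in the coordinate ring $\C[X][\zeta_n]$ of $A$ is non-zero and homogeneous. Choose in it a non-zero element of least degree in $\zeta_n$. We may take it homogeneous, and lift it to a homogeneous polynomial $b\in R$. This element generates the extended ideal in $\C(X)[\zeta_n]$. So for generic $\xi$, the zeros of $b(\xi,\cdot)$ are the points of $\Theta$ over $\xi$. Thus
\[
U_0:=U\cap\{b\ne0\}
\]
contains $\{\xi\}\times W$ for generic $\xi$.

Since $b$ vanishes on $\Theta$, the inclusion of $Y^\circ:=(Y\setminus A)\cap\{b\ne0\}$ into the affine scheme $Y\cap\{b\neq0\}$ is an affine morphism. Hence $Y^\circ$ is affine. It follows that $Y^\circ\cap\{\zeta_n=1\}$ is a closed Stein subvariety of the manifold $\{\zeta_n=1,\ b\ne0\}\setminus A$. By (v), it has a Stein open neighborhood $\Omega$ in that manifold. Put
\[
U_j:=U\cap\{f_j\ne0\}\quad(1\le j\le k-r-2),\qquad
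U_{k-r-1}:=\{\zeta\in U;\ \zeta/\zeta_n\in\Omega\}.
\]
The last cone is biholomorphic to $\Omega\times W$, so all these cones are admissible. By construction,
\[
(V\cap U_0)\setminus(U_1\cup\dots\cup U_{k-r-1})=A\cap U_0.
\]
This is (b) with $q=k-1$.
\end{proof}

\section{Obstructions to solvability}

We now show that (H) and (E) are necessary, even for local problems. As is customary for such questions (cf.\ \cite{H1}, \cite{E1}), we test the equation against superpositions of exponentials. We use a Gaussian weight, so that the test functions are exponentially small in a complex domain and can be paired with hyperfunctions. The letters $c$ and $C$ denote positive constants independent of the large parameter $\lambda$.

Fix $\zeta^0=(\xi^0,w^0)\in Z$, a vector $\theta\in\C^{n-d}$, and $\alpha,\rho>0$ such that $w^0+s\theta\in W$ for $|s|\le\rho$. Put $\zeta(t,s):=(\xi^0+t,\,w^0+s\theta)$ and
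\[
\Pi:=\{(t,s)\in\C^d\times\C;\ |t_j|\le2\alpha\ (1\le j\le d),\ |s|=\rho\}.
\]
For a function $b$ holomorphic near $\Pi$, let $\|b\|:=\sup_\Pi|b|$. With $t^2:=\sum t_j^2$, define the entire function
\[
\Phi_\lambda[b](z):=\int_{[-\alpha,\alpha]^d}\oint_{|s|=\rho}
e^{-i\lambda\langle z,\zeta(t,s)\rangle-\lambda t^2}\,b(t,s)\,ds\,dt.
\]
We have $P(-D)\Phi_\lambda[b]=\Phi_\lambda[P(\lambda\zeta(t,s))\,b]$ for every polynomial $P$. Also $\Phi_\lambda[b]=0$ if $b$ extends holomorphically to $|s|\le\rho$.

\begin{lemma}\label{packet}
We have $|\Phi_\lambda[b](z)|\le C\|b\|e^{C\lambda\dist(z,G)}$ for all $z\in\C^n$. Moreover, every compact subset of $G\setminus\{0\}$ has a complex neighborhood on which $|\Phi_\lambda[b]|\le C\|b\|e^{-c\lambda}$. The neighborhood and the constants do not depend on $b$.
\end{lemma}

\begin{proof}
On the domain of integration we have $\im\langle x,\zeta(t,s)\rangle\le-c|x''|$ for $x\in G$. This gives the first estimate, and the second one near points with $x''\ne0$.

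Let $x\in G$ have $x_j\neq0$ for some $j\le d$. For $0<\kappa<\min(\alpha,|x_j|)$, let $\gamma^\pm$ be the polygonal path with vertices $-\alpha$, $-\alpha\pm i\kappa$, $\alpha\pm i\kappa$, $\alpha$. Move the $t_j$-integration to the path whose sign is opposite to that of $x_j$. On this path
\begin{equation}\label{path}
\re(-ix_jt_j-t_j^2)\le\max(\kappa^2-\alpha^2,\ \kappa^2-\kappa|x_j|)<0.
\end{equation}
This gives the second estimate near $x$.
\end{proof}

\begin{proposition}\label{necA}
Assume that $P(D)v=\delta$ near the origin for a hyperfunction $v$ which is defined there and supported by $G$. Then $P_m$ satisfies {\rm(H)}.
\end{proposition}

\begin{proof}
Otherwise we can choose $\zeta^0\in Z$ and $\theta$ such that $P_m(\zeta(0,s))$ vanishes at $s=0$ but not identically. Choose $\rho$, and then $\alpha$, so small that $P_m(\zeta(t,s))\ne0$ on $\Pi$. The polynomials $p_\lambda:=\lambda^{-m}P(\lambda\zeta(t,s))$ converge to $P_m(\zeta(t,s))$. Hence $b_\lambda:=\partial_sp_\lambda/p_\lambda$ is holomorphic and uniformly bounded near $\Pi$ for large $\lambda$.

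The function $\varphi_\lambda:=\Phi_\lambda[b_\lambda]$ satisfies $P(-D)\varphi_\lambda=0$. By the argument principle,
\[
|\varphi_\lambda(0)|\ge2\pi\int_{[-\alpha,\alpha]^d}e^{-\lambda t^2}dt\ge c\lambda^{-d/2}.
\]
For small $a>0$, flabbiness gives a hyperfunction $v_1$ supported by $G\cap\{|x|\le a\}$ and equal to $v$ for $|x|<a$. Then $P(D)v_1=\delta+v_2$, where $v_2$ is supported by $G\cap\{|x|=a\}$. A hyperfunction with compact support is an analytic functional carried by its support. Hence, by Lemma \ref{packet},
\[
\varphi_\lambda(0)=-\langle v_2,\varphi_\lambda\rangle=O(e^{-c\lambda}),
\]
which is a contradiction.
\end{proof}

For systems, a branch violating (E) may pass through a point at which other branches contain the line. We suppress the latter by a high power of a function vanishing on them.

\begin{proposition}\label{necB}
Let $G=\{x_n\ge0\}$, and let $\fp\subset R$ be a prime ideal such that $\Char(\fp)$ violates {\rm(E)}. Then there is a holomorphic function $u$, defined on a convex open subset of $\C^n$ containing $M\setminus G$ and annihilated by $\fp$, with the following property. No hyperfunction annihilated by $\fp$ on a neighborhood of $0$ in $M$ agrees with $u$ for $x_n<0$.
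\end{proposition}

\begin{proof}
\emph{Step 1. Reduction to one operator.} Let $Y$ be a branch of $\Char(\fp)$ at $\zeta^0\in Z$ which does not contain the line in (E), and put $k:=\dim Y=\dim R/\fp$. The map $\zeta\mapsto\zeta'$ is finite on $Y$. So there is a linear map $L:\C^{n-1}\to\C^k$, necessarily surjective, such that $\zeta\mapsto L\zeta'$ is finite on $Y$. Put $\pi(\zeta):=(L\zeta',\zeta_n)\in\C^{k+1}$. The image $\pi(Y)$ is the zero set of an irreducible holomorphic germ $h_0$ at $\pi(\zeta^0)$, and $h_0(L\xi^0,\cdot)\not\equiv0$.

As $\dim R/\fp=k$, there is a non-zero polynomial $Q'$ with $Q:=Q'\circ\pi\in\fp$. Let $m$ be its degree. The principal part $Q'_m$ vanishes on $\pi(Y)$, so $Q'_m=g_0h_0^\mu$ with a germ $g_0$ not divisible by $h_0$. With $g:=g_0\circ\pi$ and $h:=h_0^\mu\circ\pi$ we obtain, near $\zeta^0$,
\[
Q_m=gh,\qquad g|_Y\not\equiv0,\qquad h(\xi^0,\cdot)\not\equiv0.
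\]
We take $\theta=1$ and regard $g$ and $h$ as functions of $(t,s)$. Choose $\rho$, and then $\alpha$, so small that $g$ and $h$ are holomorphic near $\{|t_j|\le2\alpha,\ |s|\le\rho\}$ and that $h\ne0$ on $\Pi$.

\emph{Step 2. The solution.} Choose points of $Y\setminus\{g=0\}$ tending to $\zeta^0$, and approximate each of them by a rescaled zero of $\fp$. In this way we find $(t^j,s^j)\to0$ and $\lambda_j\to\infty$ such that $\zeta^j:=\lambda_j\zeta(t^j,s^j)$ is a zero of $\fp$ for $j\ge1$, and
\begin{equation}\label{seq}
\lambda_{j+1}\ge(j+1)\lambda_j,\qquad|g(t^j,s^j)|\ge1/\log\lambda_j.
\end{equation}
Put $u_j(z):=e^{i\langle z,\zeta^j\rangle}$ and $u:=\sum_{j\ge1}u_j$. The series converges locally uniformly on the convex set $\{\im\langle z,\zeta^0\rangle>0\}$, which contains $M\setminus G$, and $u$ is annihilated by $\fp$. Suppose that a hyperfunction $\tilde u$, defined near $[-a,a]^n$, satisfies $Q(D)\tilde u=0$ and agrees with $u$ for $x_n<0$. We shall derive a contradiction.

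\emph{Step 3. The test function.} Write $\lambda^{-m}Q(\lambda\zeta(t,s))=gh-e_\lambda$, so that $\|e_\lambda\|=O(1/\lambda)$. Put $N:=\lceil\lambda/\log\lambda\rceil$ and
\[
b_\lambda:=\frac{1}{\lambda^mh}\sum_{l=0}^{N-1}g^{N-1-l}\Bigl(\frac{e_\lambda}{h}\Bigr)^l,\qquad\varphi_\lambda:=\Phi_\lambda[b_\lambda].
\]
Then $\|b_\lambda\|\le C^N=e^{o(\lambda)}$, and
\begin{equation}\label{Qb}
Q(\lambda\zeta(t,s))\,b_\lambda=g^N-(e_\lambda/h)^N,\qquad\|(e_\lambda/h)^N\|\le e^{-\lambda+o(\lambda)}.
\end{equation}
In particular $Q(-D)\varphi_\lambda=-\Phi_\lambda[(e_\lambda/h)^N]$.

Consider the box $S:=[-a,a]^{n-1}\times[-\epsilon,a]$. Let $\Sigma$ be the union of its closed faces other than the bottom face $\{x_n=-\epsilon\}$. If $\epsilon>0$ is small, Lemma \ref{packet} gives, on fixed complex neighborhoods,
\begin{equation}\label{small}
\varphi_\lambda=O(e^{-c\lambda})\ \text{ near }\Sigma,\qquad Q(-D)\varphi_\lambda=O(e^{-c\lambda})\ \text{ near }S.
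\end{equation}

Let $v$ be a real analytic solution of $Q(D)v=0$ near the bottom face. Then $Q(D)(\mathbf 1_{\{x_n\ge-\epsilon\}}v)$ is a finite sum of derivatives of $\delta(x_n+\epsilon)$ with coefficients analytic in $x'$. We set
\[
\beta(v):=\mathbf 1_{[-a,a]^{n-1}}(x')\,Q(D)(\mathbf 1_{\{x_n\ge-\epsilon\}}v),\qquad I_\lambda(v):=\langle\beta(v),\varphi_\lambda\rangle.
\]
Suppose that $v$ extends to a hyperfunction solution near $S$. Then $\mathbf 1_Sv$ is well defined outside $\Sigma$, and by flabbiness it extends to a hyperfunction $v_1$ supported by $S$. We have $Q(D)v_1=\beta(v)+v_2$, where $v_2$ is supported by $\Sigma$. By \eqref{small},
\[
I_\lambda(v)=\langle v_1,Q(-D)\varphi_\lambda\rangle-\langle v_2,\varphi_\lambda\rangle=O(e^{-c\lambda}).
\]
This applies to $v=u$, by our assumption.

It also applies to $v=u_l$, with $v_1=\mathbf 1_Su_l$. In that case $v_1$ and $v_2$ are distributions of order $\le m$ with norms at most $Ce^{C\lambda_l}$. So $|I_\lambda(u_l)|\le Ce^{C\lambda_l-c\lambda}$, uniformly in $l$. On the other hand, the derivatives of $u_l$ of order $\le m$ are $O(e^{-c\lambda_l})$ on the bottom face, so that also $|I_\lambda(u_l)|\le Ce^{C\lambda-c\lambda_l}$. Take $\lambda=\lambda_j$, and use the first bound for $l<j$ and the second for $l>j$. Since $I_\lambda(u)=\sum_lI_\lambda(u_l)$, the first inequality of \eqref{seq} yields
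\begin{equation}\label{upper}
I_{\lambda_j}(u_j)=O(e^{-c\lambda_j}).
\end{equation}

\emph{Step 4. Computation of $I_{\lambda_j}(u_j)$.} Let $\lambda=\lambda_j$. The Fourier transform of $\mathbf 1_{\{x_n\ge-\epsilon\}}$ at a point $\sigma$ with $\im\sigma<0$ is $e^{i\epsilon\sigma}/(i\sigma)$. Carrying out the pairing in $x_n$ and continuing analytically in $s$, we get
\[
I_\lambda(u_j)=\oint_{|s|=\rho}\frac{Q(\lambda\zeta(t^j,s))\,e^{i\epsilon\lambda(s-s^j)}}{i\lambda(s-s^j)}\,\Psi(s)\,ds,
\]
where
\[
\Psi(s):=\int_{[-a,a]^{n-1}}\int_{[-\alpha,\alpha]^{n-1}}e^{i\lambda\langle x',t^j-t\rangle-\lambda t^2}\,b_\lambda(t,s)\,dt\,dx'.
\]
Take the paths $\gamma^\pm$ with $\kappa<\min(\alpha,a)$. In one variable, for $f$ holomorphic near $\{|t|\le2\alpha\}$ and small $t_0\in\C$, the residue theorem gives
\begin{align*}
\int_{-a}^a\int_{-\alpha}^\alpha e^{i\lambda x(t_0-t)-\lambda t^2}f(t)\,dt\,dx
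={}&\frac{2\pi}{\lambda}e^{-\lambda t_0^2}f(t_0)\\
&+\sum_\pm\pm\int_{\gamma^\pm}\frac{e^{\pm i\lambda a(t-t_0)-\lambda t^2}}{i\lambda(t-t_0)}f(t)\,dt.
\end{align*}
By \eqref{path}, the last sum is $O(e^{-c\lambda}\sup|f|)$ when $t_0$ is small enough. We apply this in each variable. Since $t^j\to0$ and $\|b_\lambda\|\le e^{o(\lambda)}$, we obtain
\[
\Psi(s)=(2\pi/\lambda)^{n-1}e^{-\lambda(t^j)^2}\,b_\lambda(t^j,s)+O(e^{-c\lambda}),
\]
with $c$ independent of $\epsilon$.

The factor in front of $\Psi(s)$ is $O(\lambda^me^{2\epsilon\rho\lambda})$. If $\epsilon$ was chosen small enough, \eqref{Qb} and Cauchy's formula now give
\[
I_\lambda(u_j)=(2\pi/\lambda)^ne^{-\lambda(t^j)^2}\,g(t^j,s^j)^N+O(e^{-c\lambda}).
\]
By \eqref{seq}, $|g(t^j,s^j)|^N\ge e^{-N\log\log\lambda}=e^{-o(\lambda)}$. Thus $|I_{\lambda_j}(u_j)|\ge e^{-o(\lambda_j)}$, which contradicts \eqref{upper}.
\end{proof}

\section{Solvability with support in a convex cone}

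We can now prove the results announced in the introduction.

\begin{theorem}\label{mainA}
Let $G\subset\R^n$ be a closed convex cone, written as in \eqref{G}, and let $P\ne0$ be a polynomial with principal part $P_m$. The following conditions are equivalent.
\begin{enumerate}
\item $P_m$ satisfies {\rm(H)}.
\item $P(D)$ is surjective on the space $B^{\exp}(G)$ of Laplace hyperfunctions supported by $\overline G$.
\item $P(D)$ is surjective on the space $B(G)$ of hyperfunctions supported by $G$.
\item $P(D)$ has a hyperfunction fundamental solution supported by $G$.
\item $P(D)$ has such a fundamental solution on some neighborhood of the origin.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $m\ge1$. Under (H), Theorem \ref{hyp} and Lemma \ref{tor} with $l=0$ give $R/(P)\otimes_RB^{\exp}(G)=0$, which is 2. By \eqref{ses}, 2 implies 3. Clearly 3 implies 4, and 4 implies 5. Finally, 5 implies 1 by Proposition \ref{necA}.
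\end{proof}

\begin{eg}\label{egA}
Let $n=4$, $G=\{x_3\ge0,\ x_4\ge0\}$ and
\[
P(\zeta)=\zeta_1^2\zeta_3+\zeta_2^2\zeta_4+\zeta_3^2+\zeta_4^2.
\]
For real $\xi\ne0$ we have $\im P_3(\xi,w)<0$ on $W$, while $P_3(0,\cdot)\equiv0$. So $P(D)$ has a hyperfunction fundamental solution supported by $G$. Yet $P(\zeta_1,\zeta_2,D_3,D_4)$ is elliptic for all $(\zeta_1,\zeta_2)\in\C^2$.
\end{eg}

We turn to systems. A matrix $A(D)$ of operators defines the finitely generated $R$-module $\cM:=\operatorname{Coker}{}^tA$. The solutions of $A(D)u=0$ with values in an $R$-module are the homomorphisms from $\cM$ to that module. The vanishing of $\Ext^1_R(\cM,\cdot)$ means that $A(D)u=f$ is solvable for every $f$ satisfying the algebraic compatibility conditions.

\begin{theorem}\label{injdim}
Let $G$ be as in \eqref{G} and let $\cM$ be a finitely generated $R$-module. Then
\[
\Ext^j_R(\cM,B^{\exp}(G))=0\qquad(j>n-d).
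\]
If $K\ne\{0\}$, the same holds for $B^\infty(G)$.
\end{theorem}

\begin{proof}
Let $F$ be $B^{\exp}$ or $B^\infty$. A finite free resolution of $\cM$ yields a spectral sequence
\[
\Tor^R_l(\Ext^p_R(\cM,R),F(G))\Longrightarrow\Ext^{p-l}_R(\cM,F(G)).
\]
The module $\Ext^p_R(\cM,R)$ has a finite filtration with quotients $R/\fq$, where $\fq$ is a prime in its support. It suffices to show that $\Tor_l^R(R/\fq,F(G))=0$ for these $\fq$ when $p-l=j$.

The Auslander--Buchsbaum formula gives $p\le\operatorname{ht}\fq-\operatorname{depth}\cM_\fq$. Hence
\begin{equation}\label{AB}
d-l\ \ge\ \dim R/\fq+\operatorname{depth}\cM_\fq+j-(n-d).
\end{equation}
For $j>n-d$ we get $d-l>\dim\Char(\fq)$. Corollary \ref{dim} and Lemma \ref{tor} finish the proof.
\end{proof}

The case $G=M$ reads as follows.

\begin{corollary}\label{EMP}
The $R$-module $\bexp(\overline M)$ is injective. Thus a system with constant coefficients is solvable in Laplace hyperfunctions whenever its right-hand side satisfies the compatibility conditions.
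\end{corollary}

\begin{theorem}\label{mainB}
Let $G=\{x_n\ge0\}$ and let $\cM$ be a finitely generated $R$-module. The following conditions are equivalent.
\begin{enumerate}
\item $\Char(\fp)$ satisfies {\rm(E)} for every associated prime $\fp$ of $\cM$.
\item $\Ext^1_R(\cM,B^{\exp}(G))=0$.
\item $\Ext^1_R(\cM,B(G))=0$.
\item Every hyperfunction solution of $\cM$ on $\{x_n<0\}$ extends to a hyperfunction solution on $\R^n$.
\item Every real analytic solution of $\cM$ on $\{x_n<0\}$ extends, as a hyperfunction solution, to some neighborhood of the origin.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 1, and repeat the preceding proof with $j=n-d=1$. By \eqref{AB} we have $d-l\ge\dim R/\fq$. Equality is possible only if $\operatorname{depth}\cM_\fq=0$, that is, if $\fq$ is associated to $\cM$. In that case Theorem \ref{half} takes the place of Corollary \ref{dim}. This proves 2.

By Theorem \ref{injdim} we have $\Ext^2_R(\cM,B^\infty(G))=0$. Hence 2 implies 3, by \eqref{ses}. The exact sequence
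\[
0\to B(G)\to\mathcal B(M)\to\mathcal B(M\setminus G)\to0
\]
shows that 3 implies 4. Clearly 4 implies 5.

Suppose finally that an associated prime $\fp$ violates (E). Proposition \ref{necB} provides a homomorphism from $R/\fp$ to the holomorphic functions on a convex open set containing $M\setminus G$. These functions form an injective $R$-module, by the theorem of Ehrenpreis, Malgrange and Palamodov (\cite{Pa}). Since $R/\fp$ embeds in $\cM$, the homomorphism extends to a solution of $\cM$, which is real analytic on $\{x_n<0\}$. If this solution extended to a neighborhood of the origin, so would its restriction to $R/\fp$, contrary to Proposition \ref{necB}. Thus 5 implies 1.
\end{proof}

Taking $\cM=R/(P)$ and using the homogeneity of $P_m$, we obtain the following from Theorems \ref{mainA} and \ref{mainB}. The hyperplane $\{x_n=0\}$ is allowed to be characteristic.

\begin{corollary}
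All hyperfunction solutions of $P(D)u=0$ on $\{x_n<0\}$ extend to solutions on $\R^n$ if and only if, for every $\xi\in\R^{n-1}$, the polynomial $P_m(\xi,\cdot)$ has only real zeros or vanishes identically.
\end{corollary}

\begin{eg}
For systems, the branches in (E) cannot be replaced by the whole variety. Let $n=4$ and $\fp=(\zeta_1+i\zeta_2,\ \zeta_1(\zeta_4+i\zeta_3)-1)$. This ideal is prime, and $\Char(\fp)$ is the union of the planes
\[
V_1=\{\zeta_1=\zeta_2=0\},\qquad V_2=\{\zeta_1+i\zeta_2=\zeta_4+i\zeta_3=0\}.
\]
Every point of $\Char(\fp)\cap Z$ lies in $V_1$, so $\Char(\fp)$ contains the line through it in the $\zeta_4$-direction. However, the branch $V_2$ at $(0,0,1,-i)$ does not contain that line. Hence $R/\fp$ has a real analytic solution on $\{x_4<0\}$ which does not extend across the origin as a hyperfunction solution.
\end{eg}

\end{document}
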